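\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rydberg series and critical softening of the dipole oscillations of a trapped multicomponent normal Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dipole spectrum of a multicomponent Fermi gas in an isotropic harmonic trap, using the collisionless kinetic equation without a scaling ansatz. Where three frequencies were predicted for three components, we find a continuum and, under an explicit condition on its threshold, infinitely many undamped modes below it. When a circular orbit sets the threshold, the modes form a Rydberg series. We prove that this happens for every stable repulsive mixture with equal populations and interactions, and for all nearby unequal mixtures. For equal mixtures the threshold and the Rydberg constant are given in closed form. At the Stoner instability, where sum-rule frequencies stay finite, every mode of the series vanishes as the fourth root of the distance to the instability. We also obtain the prefactor. A donut-shaped component makes the continuum gapless.
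\end{abstract}

\maketitle

\section*{I. Introduction}

Degenerate Fermi gases can now be prepared with three~\cite{three} or more~\cite{pagano} spin components. Oscillations of the components against one another are a direct probe of their interactions. In particular, the softening of the spin-dipole oscillation has been used to follow a repulsive gas towards the ferromagnetic, or Stoner, instability~\cite{valtolina}.

De Silva~\cite{desilva} computed the Thomas-Fermi profiles of a trapped three-component gas and found that one component can be expelled from the center. By displacing each cloud rigidly, he obtained the Kohn mode and two out-of-phase dipole frequencies. Related descriptions with a few collective coordinates are given in Refs.~\cite{vichi,chiacchiera}. A sharper estimate comes from the sum rule of Recati and Stringari~\cite{recati} (see also Ref.~\cite{tajima}). It is an upper bound on the lowest frequency, and it stays finite at the instability. Numerical random-phase and time-dependent calculations~\cite{bruun,dynamics} go beyond a single mode, and Bruun found that the spin-dipole strength can fragment and be Landau damped. To our knowledge, it has remained unknown how many undamped modes there are and how they behave at the instability.

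Here we answer both questions in the collisionless mean-field theory whose equilibria are these Thomas-Fermi profiles. Outside exceptional cases that we specify, a gapped dipole continuum has infinitely many undamped modes below its threshold $\omega_*$. If the threshold belongs to a circular orbit, then $\omega_*-\omega_n$ falls off as $n^{-2}$, with a coefficient that we calculate. We verify this condition for symmetric repulsive mixtures with any number of components and at every stable coupling. At a small distance $\epsilon$ from the Stoner point we find $\omega_j^2\propto(j+1)\sqrt\epsilon$. The first law comes from a reduction to the two-dimensional hydrogen atom, and the second from a reduction to the three-dimensional one.

Section II sets up the eigenvalue problem. Section III treats the profiles, the orbits in them and the continuum. The discrete modes are derived in section IV, and section V compares them with earlier estimates.

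\section*{II. Basic Formalism}

We consider $q\ge2$ components of equal mass in an isotropic harmonic trap at zero temperature. We set the mass and the trap frequency to one and write $s=r^2$. The couplings are $g_{\sigma\nu}=4\pi\hbar^2a_{\sigma\nu}$, with $g_{\sigma\sigma}=0$. The Thomas-Fermi equations for the local Fermi momenta are
\begin{equation}\label{tf}
p_\sigma^2=2(\mu_\sigma-W_\sigma)_+,\qquad
W_\sigma=\frac s2+\sum_\nu g_{\sigma\nu}n_\nu,\qquad
n_\sigma=\frac{p_\sigma^3}{6\pi^2\hbar^3}.
\end{equation}
Define the density of states $D_\sigma=p_\sigma/(2\pi^2\hbar^3)$ and the matrix $F_{\sigma\nu}=g_{\sigma\nu}\sqrt{D_\sigma D_\nu}$. We consider continuous radial solutions that are \emph{stable}, meaning that $1+F(r)$ is positive definite at every $r$. By the implicit function theorem, each $W_\sigma$ is then continuously differentiable in $s$, and analytic away from the edges of the clouds.

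The screened interaction enters through the matrix
\begin{equation}\label{G}
G=(1+F)^{-1}-1=-F+F(1+F)^{-1}F .
\end{equation}
Since $F$ has zero diagonal, $G_{\sigma\sigma}\ge0$. The inequality is strict wherever $\sigma$ overlaps a component to which it is coupled. This is the familiar induced attraction, and it does not depend on the signs of the couplings. For three components,
\[
G_{11}=\frac{F_{12}^2+F_{13}^2-2F_{12}F_{13}F_{23}}{\det(1+F)},
\]
where the denominator is the stability determinant of Ref.~\cite{desilva}.

We write a perturbation of the Fermi sea as $\delta(\mu_\sigma-\mathbf p^2/2-W_\sigma)\,u_\sigma(\mathbf r,\mathbf p,t)$. A bar denotes the average over the direction of $\mathbf p$. The linearized Landau-Vlasov equation is
\begin{equation}\label{vlasov}
\partial_tu+\mathcal L(1+\hat F)u=0,\qquad
(\hat Fu)_\sigma=\sum_\nu g_{\sigma\nu}D_\nu\bar u_\nu ,
\end{equation}
where $\mathcal L$ is the time derivative along the unperturbed orbits. We use a norm proportional to $(\sum_\sigma\int d^3r\,D_\sigma\overline{u_\sigma^2})^{1/2}$. In this norm $\Lambda=-\mathcal L^2$ is self-adjoint and nonnegative, and $1+\hat F$ is bounded and strictly positive. Its inverse is $1+\hat G$, where $\hat G$ acts as the matrix $G$ on the amplitudes $\sqrt{D_\sigma}\,\bar u_\sigma$ and annihilates functions with $\bar u=0$.

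The operator $\mathcal L$ exchanges functions that are even and odd in $\mathbf p$, and $\hat F$ annihilates the odd ones. Eliminating the odd part and setting $w=(1+\hat F)u_{\rm even}$ gives
\begin{equation}\label{pencil}
\Lambda w=\omega^2(1+\hat G)w .
\end{equation}
This problem is self-adjoint, with Rayleigh quotient $\langle w,\Lambda w\rangle/\langle w,(1+\hat G)w\rangle$. Each eigenfunction with $\omega>0$ gives an undamped solution of Eq.~(\ref{vlasov}), namely $u=(1+\hat G)w\cos\omega t-\omega^{-1}\mathcal Lw\sin\omega t$. The choice $w_\sigma=z$ is the Kohn mode, with $\omega=1$.

We use the min-max principle and Weyl's theorem on the essential spectrum~\cite{rs}. We also use Ky Fan's inequality $n(t+t';X+X')\le n(t;X)+n(t';X')$, where $n(t;X)$ counts the singular values of $X$ above $t$. Finally, we need Fock's solution of the Coulomb problem~\cite{fock}. For $d=2,3$, the operator
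\begin{equation}\label{fock}
K_d=(1+y^2)^{-1/2}(-\Delta)^{-1/2}(1+y^2)^{-1/2}\quad\text{on }L^2(\mathbb R^d)
\end{equation}
is compact. In a partial wave of angular momentum $\ell$, its eigenvalues are $1/(2j+2\ell+d-1)$, with $j=0,1,2,\dots$

\section*{III. Thomas-Fermi profiles and the dipole continuum}

\subsection*{Orbits on the Fermi surface}

We drop the index $\sigma$ where possible and put $Q(s)=sp^2$. An orbit with angular momentum $L$ obeys $\dot s^2=4(Q-L^2)$, and hence $\ddot s=2Q'$. We call a profile \emph{regular} if every component satisfies two conditions:
\begin{itemize}
\item Its cloud is a ball, with $p>0$ throughout the interior.
\item On the closed ball, $Q'$ vanishes only at one nondegenerate maximum $s_c$, which is not at the edge of another cloud.
\end{itemize}
The point $s_c$ is the circular orbit, with $L_c^2=Q(s_c)$. Introduce
\[
x={\rm sgn}(s-s_c)\sqrt{L_c^2-Q},\qquad b=\sqrt{L_c^2-L^2},\qquad S(x)=ds/dx .
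\]
The function $S$ is continuous and positive on $[-L_c,L_c]$, and analytic near zero. Let $\tau$ be the time and $\vartheta$ the polar angle, both measured from the pericenter. Along an orbit, $x=-b\cos\psi$ and $d\tau=S\,d\psi/2$. The radial period, and the angle swept in that period, are
\begin{equation}\label{TT}
T=\int_0^\pi S\,d\psi,\qquad
\Theta=\int_0^\pi Sp^2\,\frac{L\,d\psi}{L_c^2-b^2\cos^2\psi}.
\end{equation}
The measure in the second integral has total mass $\pi/L_c$, and it concentrates equally at the two ends as $L\to0$. Thus $T$ and $\Theta$ are continuous on $[0,L_c]$, with $T>0$ and $\Theta(0)=\pi$. They are smooth in $L$ when neither turning point is at a cloud edge, and smooth in $b^2$ near the circular orbit.

\subsection*{The continuum}

We expand in orbits, as Brink, Dellafiore and Di Toro did for nuclei~\cite{brink}. A dipole perturbation along $z$ has the form $w=\hat{\mathbf z}\cdot(U_r\hat{\mathbf r}+U_t\hat{\mathbf t})$. Here $\hat{\mathbf t}$ points along the tangential momentum, and $Z=U_r+iU_t$ is a function of $L$ and $\tau$ with period $T$ in $\tau$. The operator $\mathcal L$ acts on $Z$ as $\partial_\tau+i\dot\vartheta$. Its eigenfunctions are $e^{i\chi_k}$, with eigenvalues $i\Omega_k$, where
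\begin{equation}\label{bands}
\chi_k=\Omega_k\tau-\vartheta(\tau),\qquad
\Omega_k(L)=\frac{\Theta+2\pi k}{T},\qquad k\in\mathbb Z .
\end{equation}
Evenness in $\mathbf p$ means that $Z(-\tau)=Z(\tau)^*$. Hence $Z=\sum_kc_k(L)e^{i\chi_k}$ with real $c_k$, and $\Lambda$ multiplies $c_k$ by $\Omega_k^2$. After averaging over the orientations of the orbit, the Fermi-surface measure is a constant times $L\,dL\,d\tau$. We may therefore take
\begin{gather}
\|w\|^2=\sum_{\sigma,k}\int c_{\sigma k}^2\,T_\sigma L\,dL,\qquad
\langle w,\hat Gw\rangle=\sum_{\sigma,\nu}\int G_{\sigma\nu}(Jw)_\sigma(Jw)_\nu\,ds,\nonumber\\
(Jw)_\sigma(s)=Q^{-1/4}\sum_k\int_0^{\sqrt Q}\frac{c_{\sigma k}(L)\cos\chi_k}{\sqrt{Q-L^2}}\,L\,dL .\label{J}
\end{gather}
Here $Jw$ is $Q^{1/4}$ times the radial part of $\bar w$, and $\|J\|\le1$.

The restriction of $J$ to a single band $(\sigma,k)$ is compact. To see this, split the integral according to the direction cosine $\xi=\sqrt{1-L^2/Q}$. The part with $\xi<\eta$ involves a fraction $\eta$ of all directions, so its norm is at most $\sqrt\eta$ by the Schwarz inequality. The remainder has squared Hilbert-Schmidt norm at most
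\[
\frac1{\min T}\int\frac{ds}{\sqrt Q}\int_\eta^1\frac{d\xi}{\xi}=\frac{T(0)}{\min T}\ln\frac1\eta<\infty .
\]

Define the threshold
\[
\omega_*=\min_{\sigma,k,L}|\Omega_{\sigma k}(L)|,
\]
and suppose that $\omega_*>0$. Since $|\Omega_k|\to\infty$ uniformly as $|k|\to\infty$, the operator $J\Lambda^{-1/2}$ is compact. The spectral values $\omega^{-2}$ of Eq.~(\ref{pencil}) are the nonzero spectral values of
\begin{equation}\label{B}
B=\Lambda^{-1}+\Lambda^{-1/2}J^\dagger GJ\Lambda^{-1/2}.
\end{equation}
By Weyl's theorem, \emph{the dipole continuum (the essential spectrum) is exactly the union of the ranges of the functions $|\Omega_{\sigma k}(L)|$.} Below $\omega_*$ there can only be isolated eigenfrequencies $0<\omega_1\le\omega_2\le\cdots$.

The donut profiles of Ref.~\cite{desilva} are not regular, and they behave differently. Suppose that a component vanishes for $r<R_1$. Its orbits are radially periodic for almost every $L$, and $\Omega_0$, the time average of $L/s$, is at most $L/R_1^2$. The functions $c(L)e^{i\chi_0}$ supported in $L<\eta$ form an infinite-dimensional space. On it the Rayleigh quotient is at most $\|1+\hat F\|\,\eta^2/R_1^4$. Hence \emph{a donut-shaped component makes the continuum extend to zero frequency.}

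\subsection*{Threshold of the symmetric mixture}

Now let all profiles be equal, and let $a_{\sigma\nu}=a>0$ for all $\sigma\ne\nu$. Put $\lambda(r)=gD=2k_F(r)a/\pi$. The matrix $F$ has the eigenvalue $(q-1)\lambda$ in the in-phase channel, and $-\lambda$ in the $q-1$ out-of-phase channels. Stability means $\lambda(0)<1$.

The problem is unchanged by a common rescaling of $r$ and $p$ at fixed $F$. We choose $p=1$ at the maximum of $Q$ and write $(q-1)\lambda=fp$. Differentiating Eq.~(\ref{tf}) gives the force constant
\[
A\equiv2W'=-dp^2/ds=\frac1{1+fp}.
\]
The condition $Q'=p^2-As=0$ at $p=1$ gives $s_c=1+f$. Integration then yields
\begin{equation}\label{profile}
s=2+\tfrac53f-p^2-\tfrac23fp^3,\qquad
Q'=\frac{(p-1)H(p)}{1+fp},\qquad
H=2(1+p)+\tfrac53f(1+p+p^2).
\end{equation}
Since $H>0$, the profile is regular. Setting $s=0$ shows that $f$ is the positive root of
\begin{equation}\label{f}
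f^2(6+5f)=F_0^2(3+2F_0),\qquad F_0=\frac2\pi(q-1)k_F(0)a .
\end{equation}
The circular orbit has angular frequency $\kappa=(1+f)^{-1/2}$ and $L_c=1/\kappa$. Its radial frequency is $2\pi/T=\sqrt{-2Q''}=\kappa^2\sqrt{4+5f}$, which exceeds $2\kappa$.

We show that every other orbit rotates faster. Let $\zeta=re^{i\vartheta}$, so that $\ddot\zeta=-A\zeta$, and define
\[
v=\dot\zeta+i\kappa\zeta=e^{i\vartheta}\,[\dot r+i(L/r+\kappa r)] .
\]
The bracket is periodic and stays in the upper half plane, so $v$ rotates at the mean rate $\Omega_0$. From $\dot v-i\kappa v=(\kappa^2-A)\zeta$ we obtain
\[
\frac{d}{d\tau}\arg v-\kappa=\frac{(A-\kappa^2)(L+\kappa s)}{p^2+\kappa^2s+2\kappa L}.
\]
Equation~(\ref{profile}) gives $A-\kappa^2=-\kappa^2fQ'/H$. The right side above is therefore $-Q'h$, where
\[
h=\frac{\kappa^2f}{H(p)}\left[\kappa+\frac{p^2+\kappa L}{L+\kappa s}\right]^{-1}.
\]
Since $p$ decreases with $s$, we have $h'\equiv\partial_sh>0$. Averaging over a period, using $\ddot s=2Q'$ and integrating by parts, we find
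\begin{equation}\label{key}
\Omega_0(L)-\kappa=\tfrac12\langle h'\dot s^2\rangle_\tau>0\qquad(L<L_c).
\end{equation}
The inequality stays strict as $L\to0$, because a fixed neighborhood of $s_c$ contributes an amount bounded away from zero.

Next, $A$ increases with $s$, so $p^2$ is concave in $s$ and lies above its chord between the turning points. The chord describes a harmonic oscillator with the same $L$ and the same turning points, for which $\Theta=\pi$. The formula $\Theta=\int L\,ds/(s\sqrt{Q-L^2})$ then gives $\Theta\le\pi$. Thus $|\Omega_k|\ge\Omega_0$ for all $k$. At $L=L_c$ the inequality is strict for $k\ne0$, since $2\pi/T>2\kappa$. The threshold is therefore attained only at $k=0$, $L=L_c$, and
\begin{equation}\label{edge}
\omega_*=\kappa=(1+f)^{-1/2}.
\end{equation}

Near the circular orbit, $\langle\dot s^2\rangle_\tau\simeq2b^2$. On that orbit $dp/ds=-\kappa^2/2$, $H=4+5f$ and $dH/dp=2+5f$. These give $h=\kappa f/[2(4+5f)]$ and $h'/h=\kappa^2(3+5f)/(4+5f)$. Equation~(\ref{key}) becomes
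\begin{equation}\label{gamma}
\Omega_0=\kappa\left[1+\gamma\frac{b^2}{L_c^2}+O(b^4)\right],\qquad
\gamma=\frac{f(3+5f)}{2(4+5f)^2}.
\end{equation}

\section*{IV. Dipole oscillations}

We return to arbitrary couplings and populations, with a stable regular profile and $\omega_*>0$.

The behavior of $J$ near a circular orbit is described by the model operator
\[
(\mathcal A_kc)(x)=\int_{|x|}^\infty\frac{c(b)\cos k\psi}{\sqrt{b^2-x^2}}\,b\,db,\qquad x=-b\cos\psi,
\]
acting from $L^2(b\,db)$ to $L^2(dx)$. It is half the integral of the planar function $c(b)\cos k\psi$ along a straight line. Up to a phase, its Fourier transform in $x$ at wave number $\xi$ is $\pi\tilde c(|\xi|)$, where $\tilde c$ is the Hankel transform of order $|k|$. Plancherel's theorem gives $\|\mathcal A_kc\|^2=\pi\int_0^\infty\tilde c^{\,2}d\xi$. Equivalently, in the planar partial wave $|k|$,
\begin{equation}\label{slice}
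\mathcal A_k^\dagger\mathcal A_k=\pi(-\Delta)^{-1/2}.
\end{equation}

We also need to compare the phases. At $b=0$ we have $\chi_k=k\psi$, so $\partial_\psi(\chi_k-k\psi)=O(b)$. The difference $\chi_k-k\psi$ vanishes at $\psi=0$ and $\psi=\pi$. Hence, for small $b$,
\begin{equation}\label{phase}
|\chi_k-k\psi|\le Cb\sin\psi=C\sqrt{b^2-x^2}.
\end{equation}

\subsection*{Infinitely many undamped modes}

\noindent\textbf{Result 1.} \emph{Suppose that the threshold is attained by an orbit of component $\sigma$ with $L>0$. Suppose also that neither of its turning points is at a cloud edge, and that $G_{\sigma\sigma}>0$ at one of them. Then there are infinitely many dipole eigenfrequencies below $\omega_*$, and they converge to $\omega_*$.}

\medskip
The condition on $G_{\sigma\sigma}$ is automatic when $\omega_*<1$. Indeed, if $G_{\sigma\sigma}$ vanishes at the inner turning point, the orbit sees only the bare trap and has $|\Omega_k|\ge1$.

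By the min-max principle, it suffices to make $\Lambda-\omega_*^2-\omega_*^2\hat G$ negative on spaces of arbitrarily large dimension. We use trial functions in the threshold band $(\sigma,k)$ alone, so only $G_{\sigma\sigma}\ge0$ enters. Let $b_0$ label the threshold orbit.

First let $b_0>0$. Take $c=\phi((b-b_0)/\eta)$, where $\phi$ ranges over the unit sphere of a fixed finite-dimensional subspace of $C_c^\infty(-1,1)$. Since $\Omega_k^2$ has a smooth minimum at $b_0$, we have $\langle w,(\Lambda-\omega_*^2)w\rangle=O(\eta^3)$. Near the turning point where $G_{\sigma\sigma}>0$, put $|x|=b_0+\eta t$ with $|t|<1$. There $\cos\chi_k$ tends uniformly to $1$ or to $-1$ as $\eta\to0$, and Eq.~(\ref{J}) gives
\[
Jw=\text{const}\times\eta^{1/2}\left[\int_t^1\frac{\phi(t')\,dt'}{\sqrt{t'-t}}+o(1)\right]
\]
with a nonzero constant. The Abel transform is injective and the space is finite dimensional. Hence $\langle w,\hat Gw\rangle\ge c_1\eta^2$ for some $c_1>0$, which dominates for small $\eta$.

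Now let $b_0=0$. Take $c=\phi(b/\eta)$, with $\phi$ in a finite-dimensional subspace of $C_c^\infty(0,1)$. Then $\langle w,(\Lambda-\omega_*^2)w\rangle=O(\eta^4)$. By Eq.~(\ref{phase}), $Jw=\text{const}\times\eta\,[(\mathcal A_k\phi)(x/\eta)+o(1)]$. The operator $\mathcal A_k$ is injective by Eq.~(\ref{slice}), so $\langle w,\hat Gw\rangle\ge c_1\eta^3$. This again dominates, which proves Result 1.

\subsection*{The Rydberg law}

\noindent\textbf{Result 2.} \emph{Suppose that the threshold is attained only in one band $(\sigma,k)$, and only at the circular orbit. Suppose that there $|\Omega_k|=\omega_*[1+\gamma b^2/L_c^2+O(b^4)]$ with $\gamma>0$, and that $G_c\equiv G_{\sigma\sigma}(s_c)>0$. Then, as $n\to\infty$,}
\begin{equation}\label{rydberg}
\frac{\omega_n}{\omega_*}=1-\frac{G_c^2}{16\gamma}\,\frac1{n^2}+o(n^{-2}).
\end{equation}

\medskip
Put $\delta=\omega_*-\omega>0$ and $Y=\omega J(\Lambda-\omega^2)^{-1/2}$. Then
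\[
\Lambda-\omega^2(1+\hat G)=(\Lambda-\omega^2)^{1/2}(1-Y^\dagger GY)(\Lambda-\omega^2)^{1/2}.
\]
The number $\mathcal N(\omega)$ of eigenfrequencies below $\omega$ thus equals the number of eigenvalues of $Y^\dagger GY$ above one. This is the Birman-Schwinger principle.

Call a $\delta$-dependent operator $X$ negligible if $n(t;X)$ stays bounded as $\delta\to0$, for every $t>0$. A fixed compact operator times a uniformly bounded one is negligible. So is an operator with uniformly bounded Hilbert-Schmidt norm. Fix a small $\eta$ and put $\beta=\gamma\omega_*/L_c^2$. We simplify $Y$ in four steps.

(i) Write $Y=Y_1+Y_2$, where $Y_1$ is the restriction to the band $(\sigma,k)$ and to $b<\eta$. On the complement, $\Lambda-\omega^2$ is bounded below uniformly in $\delta$. Hence $Y_2$ is the compact operator $J\Lambda^{-1/2}$ times a uniformly bounded one, and is negligible. The range of $Y_1$ lies in component $\sigma$ and in $|x|<\eta$, where $G_{\sigma\sigma}=G_c+O(\eta)$. The Schwarz inequality for the cross terms gives
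\[
\pm\left(Y^\dagger GY-G_cY_1^\dagger Y_1\right)\le C\eta\,Y_1^\dagger Y_1+C_\eta Y_2^\dagger Y_2 .
\]

(ii) In $Y_1$, replace $\cos\chi_k$ by $\cos k\psi$. By Eq.~(\ref{phase}), this changes $\cos\chi_k/\sqrt{b^2-x^2}$ by a bounded function supported in $|x|<b$. Since $\Omega_k^2-\omega^2\ge c_2b^2$ for some $c_2>0$, the squared Hilbert-Schmidt norm of the change is at most $C\int_0^\eta b\,db\,b^{-2}\,2b$. The change is therefore negligible.

(iii) Up to factors $1+O(\eta+\delta)$, the remaining multipliers are
\[
Q^{-1/2}S\simeq\frac{S(0)}{L_c},\qquad T\simeq\pi S(0),\qquad
\frac{\omega^2}{\Omega_k^2-\omega^2}\simeq\frac{\omega_*}{2(\delta+\beta b^2)} .
\]
Making these replacements changes each singular value by a factor of the same form. We arrive at the operator $(\omega_*/2\pi L_c)^{1/2}\mathcal A_k(\delta+\beta b^2)^{-1/2}$, restricted to $b<\eta$.

(iv) Remove the restriction $b<\eta$. For $b>\eta$ we have $(\delta+\beta b^2)^{-1/2}\le C_\eta(1+b^2)^{-1/2}$. The operator $\mathcal A_k(1+b^2)^{-1/2}$ is compact by Eqs.~(\ref{fock}) and (\ref{slice}). The added part is therefore negligible.

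Using Eq.~(\ref{slice}) and rescaling $b$ by $\sqrt{\delta/\beta}$, we see that these steps turn $Y^\dagger GY$ into
\[
\frac{\omega_*G_c}{2L_c}(\delta+\beta b^2)^{-1/2}(-\Delta)^{-1/2}(\delta+\beta b^2)^{-1/2}
\;\cong\;\frac{G_c}2\sqrt{\frac{\omega_*}{\gamma\delta}}\;K_2 .
\]
This is the two-dimensional hydrogen problem, with the radial amplitude $b$ playing the role of momentum. The eigenvalues of $K_2$ in this partial wave are $1/(2j+2|k|+1)$. Ky Fan's inequality, applied in both directions at each step, gives
\[
\mathcal N(\omega)=[1+O(\eta+\delta)]\,\frac{G_c}4\sqrt{\frac{\omega_*}{\gamma\delta}}+O_\eta(1).
\]
Letting first $\delta\to0$ and then $\eta\to0$ proves Eq.~(\ref{rydberg}).

\subsection*{Symmetric and nearly symmetric mixtures}

In the symmetric repulsive mixture, each channel is a one-component problem with a scalar $G$, and the proofs above apply to it unchanged. The in-phase channel has $G\le0$, so it has no mode below $\omega_*$. Each out-of-phase channel has $G=\lambda/(1-\lambda)$, so that $G_c=f/(q-1-f)$. Equations~(\ref{edge}), (\ref{gamma}) and (\ref{rydberg}) show that, \emph{for every $q\ge2$ and every $0<k_F(0)a<\pi/2$,}
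\begin{equation}\label{main}
\omega_n=\frac1{\sqrt{1+f}}\left[1-\frac{f\,(4+5f)^2}{8(3+5f)(q-1-f)^2}\,\frac1{n^2}+o(n^{-2})\right],
\end{equation}
with $f$ given by Eq.~(\ref{f}). Each level occurs in all $q-1$ out-of-phase channels and for all three directions of oscillation.

The series does not rely on the symmetry. Change the couplings and chemical potentials by small, independent amounts. By the implicit function theorem, the potentials change continuously in the $C^1$ norm, and analytically near $s_c$. The profile stays stable and regular. By Eq.~(\ref{TT}), $T$ and $\Theta$ change little, uniformly in $L/L_c$. The lowest frequency of each component therefore still lies in the band $k=0$ at small $b$. There the slope of $\Omega_0$ in $b^2$ is still positive, so the minimum is at $b=0$.

The matrix $\partial N/\partial\mu=\int d^3r\,D^{1/2}(1+F)^{-1}D^{1/2}$ is invertible, so all nearby atom numbers $N_\sigma$ are reached in this way. Thus \emph{Result 1 holds for all unequal interactions and populations in a neighborhood of any stable symmetric repulsive mixture.} Result 2 holds there whenever one component has strictly the lowest circular frequency.

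\subsection*{Softening at the Stoner instability}

\noindent\textbf{Result 3.} \emph{In the symmetric mixture, let $\epsilon=1-2k_F(0)a/\pi$. For each fixed $j=1,2,\dots$, the $j$th frequency of an out-of-phase channel satisfies, as $\epsilon\to0^+$,}
\begin{equation}\label{soft}
\omega_j^2=\frac{4(j+1)}{\pi T_0}\sqrt{\frac{2\epsilon}{q}}\;[1+o(1)],\qquad
T_0=2\int_0^1\frac{[1+(q-1)p]\,dp}{\sqrt{1-p^2+\frac23(q-1)(1-p^3)}} .
\end{equation}

\medskip
We now rescale so that $p(0)=1$. Then $s=1-p^2+\frac23F_0(1-p^3)$ with $F_0=(q-1)(1-\epsilon)$. The profile and its orbits have regular limits as $\epsilon\to0$, and $T_0$ is the limit of $T(0)$. Only $G$ becomes singular.

Fix a small radius $\rho$. In terms of $y=\sqrt Q=r[1+O(r^2)]$,
\begin{equation}\label{Gsoft}
G=\frac{1+O(\epsilon+\rho^2)}{\epsilon+y^2/(2q)}\qquad(r<\rho).
\end{equation}
In Eq.~(\ref{B}), both $\Lambda^{-1}$ and the contribution from $r>\rho$ stay bounded as $\epsilon\to0$. Up to a bounded error, $\omega_j^{-2}$ is therefore the $j$th largest eigenvalue of $G^{1/2}J\Lambda^{-1}J^\dagger G^{1/2}$ restricted to $r<\rho$. Below, $o(1)$ denotes a quantity that vanishes when first $\epsilon\to0$ and then $\rho\to0$.

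We must evaluate $\langle u,\Lambda^{-1}u\rangle$ for a momentum-independent function $u=\phi(r)\,z/r$ supported in $r<\rho$. Its coefficients satisfy $Tc_k=\int\phi\cos(\Omega_k\tau-\vartheta)\,d\tau$. Only $L\le\rho$ and $|\tau|\le C\rho$ contribute. With
\[
X(L)=\int\phi\cos\vartheta\,d\tau,\qquad X_{\rm abs}(L)=\int|\phi|\,d\tau,
\]
we have $|Tc_k-X|\le\min(2,C\rho|\Omega_k|)\,X_{\rm abs}$. Moreover,
\[
\sum_k\frac1{T\Omega_k^2}=\frac{T}{4\sin^2(\Theta/2)}=\frac{T_0}4+o(1).
\]
Since $\sum_k\min(2,C\rho|\Omega_k|)/\Omega_k^2=o(1)$, it follows that
\begin{equation}\label{xray}
\langle u,\Lambda^{-1}u\rangle=\frac{T_0}4\int X^2L\,dL+o(1)\int X_{\rm abs}^2L\,dL .
\end{equation}

In the variable $y$, the orbits are nearly straight lines traversed at unit speed. Indeed,
\[
d\tau=[1+O(\rho^2)]\frac{y\,dy}{\sqrt{y^2-L^2}},\qquad
\vartheta=[1+O(\rho^2)]\arccos\frac Ly .
\]
Replacing them by straight lines changes $X$ by $O(\rho^2)X_{\rm abs}$, and changes the norm of $u$ by a factor $1+O(\rho^2)$. For motion along a straight line in the direction $\hat{\mathbf n}$, the time integral is the Fourier multiplier $2\pi\delta(\mathbf k\cdot\hat{\mathbf n})$. Its average over directions is $\pi/|\mathbf k|$. Hence, for straight lines,
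\[
\int X^2L\,dL=\pi\langle\phi,(-\Delta)^{-1/2}\phi\rangle
\]
in the three-dimensional partial wave $\ell=1$. The same identity holds for $X_{\rm abs}$ and $|\phi|$ in the wave $\ell=0$.

Insert the weights $G^{1/2}$ from Eq.~(\ref{Gsoft}) and rescale $y$ by $\sqrt{2q\epsilon}$. The main term of Eq.~(\ref{xray}) becomes
\[
[1+o(1)]\,\frac{\pi T_0}4\sqrt{\frac{2q}\epsilon}\;K_3,
\]
cut off at a radius that tends to infinity. Since $K_3$ is compact, the cut-off operator converges to it in norm. The error term has norm $o(1)\,\epsilon^{-1/2}$, because $K_3$ is bounded in the wave $\ell=0$. For $\ell=1$, the $j$th largest eigenvalue of $K_3$ is $1/[2(j+1)]$. Thus
\[
\frac{\sqrt\epsilon}{\omega_j^2}\to\frac{\pi T_0\sqrt{2q}}{8(j+1)},
\]
which is Eq.~(\ref{soft}).

The closest mathematical work concerns self-gravitating systems. The Birman-Schwinger method for the Vlasov equation goes back to Mathur and was made rigorous by Had\v zi\'c, Rein and Straub and by Kunze~\cite{bs}. Moreno, Rioseco and Van Den Bosch~\cite{moreno} gave criteria for finitely many radial modes, or for at least one. They left open whether the number is finite in the second case. Our results concern a different model, in which the sharp Fermi surface and the contact interaction produce an effective Coulomb problem.

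\section*{V. Discussions and Summary}

The earlier estimates are moments of the spectrum found here. Take $w=z$ in an out-of-phase channel of the symmetric mixture, with $N$ atoms in each component. Its Rayleigh quotient is the mean-field form of the sum rule of Ref.~\cite{recati}. The quotient $\langle\Lambda w,(1+\hat F)\Lambda w\rangle/\langle w,\Lambda w\rangle$, with $\Lambda z=\partial_zW$, is the squared scaling frequency $\omega_{\rm sc}^2$ of Refs.~\cite{desilva,vichi}. The min-max principle and the Schwarz inequality give
\[
\omega_1^2\le\frac{N}{\int d^3r\,z^2D/(1-\lambda)}\le\omega_{\rm sc}^2=1-\frac{qg}{N}\int d^3r\,(\partial_zn)^2 .
\]
Both upper bounds stay positive at $\epsilon=0$, because $z^2/(1-\lambda)$ remains bounded. By Result 3, any fixed number of true modes falls below them as $\epsilon\to0$. These modes vanish as $\epsilon^{1/4}$, with the parameter-free ratios $\omega_j/\omega_1\to\sqrt{(j+1)/2}$.

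The scaling picture is also incomplete at weak coupling. The bands $k=0$ and $k=-1$ join at $L=0$. To first order in $F_0$, they cover the range of $\omega^2$ from $1-F_0/\sqrt2$ to $1-F_0/(2\sqrt2)$. To the same order,
\[
\omega_{\rm sc}^2=1-\frac{64}{35\pi}\,\frac{q}{q-1}F_0 .
\]
The scaling frequency thus lies below the threshold for $q\le5$, but inside the continuum for $q\ge6$.

Our results are exact statements about Eq.~(\ref{vlasov}) in an isotropic trap. As in Ref.~\cite{desilva}, pairing and three-body effects are left out. The semiclassical limit is taken before $n\to\infty$ or $\epsilon\to0$. In a real cloud, finite atom number, temperature and collisions will leave only the first members of the series. For $q\ge3$ the mean-field ferromagnetic transition is of first order~\cite{cazalilla}, so Result 3 describes the end of the metastable unpolarized branch. Result 1 does not cover a threshold set by a radial orbit, or by an orbit that turns exactly at a cloud edge.

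In summary, we have identified the dipole continuum of a trapped multicomponent Fermi gas and shown that the induced attraction binds infinitely many modes below it. For symmetric repulsive mixtures, Eqs.~(\ref{main}) and (\ref{soft}) give the leading asymptotics of these modes near the threshold and near the Stoner instability.

\end{document}
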